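\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\nn}[1]{\Vert #1 \Vert_*}

\begin{document}

\title{Tur\'an's power sum problem for all ranges up to $n^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the asymptotic formula
\[
\inf_{|z_j|\ge1}\ \max_{\nu=1,\dots,m}\Big|\sum_{j=1}^n z_j^\nu\Big|
\sim\sqrt{\frac{n(m-n)}m}\qquad(m-n\to\infty,\ m\le n^2).
\]
The case $m=n^2$ is Andersson's solution of Tur\'an's problem 10, and the cases $m=\alpha n^2$, $\alpha<1$, and $m=n^\alpha$, $1<\alpha<2$, were conjectured by him. Contrary to expectation, the condition $|z_j|\ge1$ cannot in general be replaced by $|z_j|=1$. For $m=n+k-1$ and $k$ fixed, the infimum over the unit circle tends to $k$, while the infimum above is about $\sqrt k$. The proofs use the inertia of Toeplitz matrices, Gauss sums, discrepancy theory and truncated binomial series.
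\end{abstract}

\section{Introduction}

For complex numbers $z_1,\dots,z_n$ write $s_\nu=\sum_j z_j^\nu$, and put
\[
T(n,m)=\inf_{|z_j|\ge1}\max_{1\le\nu\le m}|s_\nu|,\qquad
U(n,m)=\inf_{|z_j|=1}\max_{1\le\nu\le m}|s_\nu|.
\]
Both vanish for $m<n$, and Tur\'an showed that $T(n,n)=1$. Problem 10 of his book \cite{Turan} concerns $T(n,n^2)$. Andersson \cite{A96,A06} proved that $T(n,n^2)=\sqrt n+O(n^{0.2625+\epsilon})$.

Much less has been known between these two endpoints. On the unit circle there is the inequality
\begin{equation}\label{NCS}
U(n,m)^2\ge n(m-n+1)/m\qquad(m\ge n)
\end{equation}
of Newman, Cassels and Szalay \cite[Theorem 7.3]{Turan}, which is a case of the Welch bound \cite{Welch}. Its proof needs the positivity of the Fej\'er kernel. For $T$ the substitute has been Andersson's inequality \cite{A96}
\[
T(n,2nj-j(j+1)+1)\ge\sqrt j\qquad(1\le j\le n),
\]
which gives only a constant when $m=O(n)$. In the last section of \cite{A06} he conjectured that $T(n,m)\sim\sqrt n$ for $m=\alpha n^2$, $0<\alpha<1$, and for $m=n^\alpha$, $1<\alpha<2$. There and in \cite{A07} he also suggested that there should be no essential difference between $T$ and $U$.

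We determine $T$ asymptotically in the whole range.

\begin{thm}\label{main}
If $m-n\to\infty$ and $m\le n^2$, then
\[
T(n,m)\sim\sqrt{n(m-n)/m}.
\]
The same formula holds for $U(n,m)$ if in addition $m-n\ge n/(\log n)^A$ for some fixed $A$.
\end{thm}

Both conjectures follow. Proposition \ref{beyond} below shows that the formula fails for $m=\alpha n^2$ with $\alpha>1$. The lower bound in Theorem \ref{main} comes from an exact inequality. Recall that a subset of $\Z_N=\Z/N\Z$ is a difference set if all nonzero residues occur equally often as differences of its elements.

\begin{thm}\label{lower}
For $m\ge n$ one has $T(n,m)^2\ge n(m-n+1)/m$. Equality holds if and only if $\Z_{m+1}$ contains a difference set with $n$ elements.
\end{thm}

For $U(n,n^2-n)$ the connection with difference sets is due to Andersson \cite{A06b}.

When $m-n$ is small our constructions leave the unit circle. This is unavoidable.

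\begin{thm}\label{circle}
For each fixed $k\ge1$ one has $\lim_{n\to\infty}U(n,n+k-1)=k$.
\end{thm}

Thus on the circle one cannot do asymptotically better than to delete $k$ of the $(n+k)$th roots of unity. By Theorem \ref{main}, the condition $|z_j|\ge1$ allows $(1+o(1))\sqrt k$ for large $k$. In particular $U(n,m)/T(n,m)$ is unbounded.

We write $e(x)=e^{2\pi ix}$. Whenever $n$ and $m$ are given, we put
\[
N=m+1,\qquad k=N-n.
\]

\section{Lower bounds}

\subsection{Points with $|z_j|\ge1$}

We replace positivity by a count of positive eigenvalues. Counts of this kind for Toeplitz matrices are classical in the theory of indefinite inner products \cite{KL}. Define the weighted mean
\[
\langle f\rangle=\frac2{Nm}\sum_{\nu=1}^m(N-\nu)f(\nu),
\]
so that $\langle1\rangle=1$.

\begin{lem}\label{inertia}
Let $g(\nu)=\sum_{j=1}^Ry_j^\nu-c$, where $|y_j|\ge1$ and $0\le c\le R$. Then
\[
\langle|g|^2\rangle\ge(R-c)^2(N/R-1)/m.
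\]
\end{lem}

\begin{proof}
Let $\T(y)$ be the Hermitian $N\times N$ matrix with $(i,j)$ entry $y^{i-j}$ for $i\ge j$. For $0\le l\le m$ let $v_l(y)$ be the column vector $(0,\dots,0,1,y,\dots,y^{m-l})$, beginning with $l$ zeros. Summing a geometric series in each entry gives
\begin{equation}\label{dec}
\T(y)=v_0(y)v_0(y)^*-(|y|^2-1)\sum_{l=1}^mv_l(y)v_l(y)^*.
\end{equation}
Hence $\T=\sum_j\T(y_j)-c\T(1)$ is negative semidefinite on the orthogonal complement of the $R$ vectors $v_0(y_j)$. So it has at most $R$ positive eigenvalues. Their sum is at least $\operatorname{tr}\T=N(R-c)$, and Cauchy's inequality gives
\[
N(R-c)^2+Nm\langle|g|^2\rangle=\operatorname{tr}\T^2\ge N^2(R-c)^2/R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Lemma \ref{inertia} with $g(\nu)=s_\nu$ gives
\begin{equation}\label{mean}
\langle|s_\nu|^2\rangle\ge n(N-n)/m,
\end{equation}
and hence the inequality.

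By the Newton identities a bound for $s_1,\dots,s_n$ bounds the $z_j$, so the infimum is attained. Suppose that a minimal system gives equality. Then $|s_\nu|$ is constant for $1\le\nu\le m$. Moreover $\T=\sum\T(z_j)$ has $n$ eigenvalues equal to $N$, and the others vanish.

Take $x\ne0$ orthogonal to all $v_0(z_j)$. For each $y$ the vectors $v_0(y),\dots,v_m(y)$ form a basis. So \eqref{dec} would give $x^*\T x<0$ if some $|z_j|>1$. Thus all $|z_j|=1$, and the Gram matrix of the vectors $v_0(z_j)$ is $N$ times the identity. This means that $z_j=z_1e(d_j/N)$ with distinct $d_j\in\Z_N$. For such a system, Fourier inversion shows that $|s_1|=\dots=|s_m|$ exactly when the $d_j$ form a difference set. In that case Parseval's identity shows that equality holds.
\end{proof}

The next bound shows that the range in Theorem \ref{main} cannot be extended by a constant factor. On the unit circle it is essentially a bound of Levenshtein \cite{Lev}; see also \cite{A07}.

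\begin{prop}\label{beyond}
If $m\ge n^2$, then $T(n,m)^2\ge2n-n^3/m-3$.
\end{prop}

\begin{proof}
We may assume that $X=\max_{\nu\le m}|s_\nu|^2<2n$. Apply Lemma \ref{inertia} to $|s_\nu|^2-n$, with $R=n^2$. By \eqref{mean},
\[
\frac{(n-1)^2(N-n^2)}m\le\langle(|s_\nu|^2-n)^2\rangle\le n^2-(2n-X)\frac{n(N-n)}m.
\]
Hence $2n-X\le(2m+n(n-1)^2)/(N-n)\le3+n^3/m$.
\end{proof}

\subsection{Points on the unit circle}

\begin{proof}[Proof of Theorem \ref{circle}]
Deleting $k$ of the $N$th roots of unity shows that $U(n,m)\le k$. Conversely, suppose that for infinitely many $n$ there are unimodular $z_j$ with $|s_\nu|\le M$ for $1\le\nu<N=n+k$. We must show that $M\ge k$. Implied constants may depend on $M$, $k$ and any fixed index.

Let $P(w)=\prod(1-z_jw)=\sum c_jw^j$. Pass to a subsequence on which $s_\nu\to\sigma_\nu$ for each $\nu$. Then $c_j\to f_j$ for each $j$, where
\[
F(w)=\sum f_jw^j=\exp\Big(-\sum_{\nu\ge1}\sigma_\nu w^\nu/\nu\Big)
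\]
is analytic and zero free for $|w|<1$. We shall show that $F$ is rational.

Since $|z_j|=1$, we have $c_{n-j}=\omega\bar c_j$, where $|\omega|=1$. So the coefficients of $P$ within bounded distance of the index $n$ are bounded.

The matrix $\T=\sum\T(z_j)$ satisfies $\operatorname{tr}(\T-nI)^2\le N^2M^2$. For large $n$ it therefore has at most $d=\lceil5M^2\rceil$ eigenvalues below $n/2$. Identify polynomials with their coefficient vectors. For $R=\sum_{l=0}^dR_lw^l$ write $RP=b'+b''$, where $b'$ consists of the terms of degree less than $N$. We can choose $R$ with $\|R\|_2=1$ so that $b'$ is orthogonal to the eigenvectors belonging to these small eigenvalues. The polynomial $b''$ has $O(1)$ terms, each with bounded coefficient. Since $P(\bar z_j)=0$,
\[
\tfrac n2\|b'\|_2^2\le b'^*\T b'=\sum_j|b'(\bar z_j)|^2=\sum_j|b''(\bar z_j)|^2\ll n.
\]
Thus $\|RP\|_2\ll1$.

Now reflect in the unit circle those zeros of $R$ that lie in $|w|<1$, keeping $|R|$ unchanged on the circle. This preserves $\|R\|_2$ and $\|RP\|_2$. Along a further subsequence $R$ converges to a polynomial $\sum r_lw^l$, which by Hurwitz's theorem has no zeros in $|w|<1$.

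Write $RP=\sum b_jw^j$ and compare coefficients in
\[
w(RP)'=wR'P-RP\sum_{\nu\ge1}s_\nu w^\nu .
\]
For each fixed integer $i<k$ we get
\[
(n+i)|b_{n+i}|\le O(1)+M\sqrt N\,\|RP\|_2\ll\sqrt n.
\]
But $b_{n+i}=\omega\sum_lR_l\bar c_{l-i}$. Letting $n\to\infty$ gives $\sum_l\bar r_lf_{l-i}=0$ for all $i<k$, where $f_j=0$ for $j<0$.

In other words, with $\tilde R=\sum\bar r_lw^{d-l}$, the product $\tilde RF$ is a polynomial of degree at most $d-k$. Here $\tilde R$ has degree exactly $d$, and its zeros lie in $|w|\le1$. Since $F$ has neither zeros nor poles in $|w|<1$, it follows that
\[
F(w)=\frac{\prod_{j=1}^p(1-\alpha_jw)}{\prod_{j=1}^q(1-\beta_jw)},\qquad
|\alpha_j|\le1,\quad|\beta_j|=1,\quad q\ge p+k.
\]
Hence $\sigma_\nu=\sum\alpha_j^\nu-\sum\beta_j^\nu$. By Dirichlet's approximation theorem there are $\nu\ge1$ for which all $\beta_j^\nu$ are arbitrarily close to $1$. So $M\ge\sup|\sigma_\nu|\ge q-p\ge k$.
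\end{proof}

\section{Arithmetical constructions}

For a function $g$ on $\Z_L$ put
\[
\hat g(\nu)=\sum_xg(x)e(\nu x/L),\qquad\nn g=\max_{L\nmid\nu}|\hat g(\nu)|.
\]
We identify sets with their indicator functions. A set $D\subset\Z_L$ and its complement give
\begin{equation}\label{sets}
U(|D|,L-1)\le\nn D,\qquad U(L-|D|,L-1)\le\nn D.
\end{equation}

\subsection{Rounding and Gauss sums}

We quote the following consequence of the discrepancy theorems of Spencer \cite{Spencer} and Lovett--Meka \cite{LM}. It is the real case of the rounding lemma in \cite[Section 3]{OAI2}. If $g:\Z_L\to[0,1]$ and $\mu=\sum\min(g,1-g)>0$, then there is a set $D$ such that
\begin{equation}\label{spencer}
|\hat D(\nu)-\hat g(\nu)|\ll1+\sqrt{\mu\log(80L/\mu)}\qquad(\nu\in\Z),
\end{equation}
with an absolute constant.

\begin{lem}\label{round}
Let $g:\Z_L\to[0,1]$, let $K\in[0,L]$ be an integer, and let $\mu\in[1,L]$ satisfy
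\[
\mu\ge\sum\min(g,1-g)+\Big|K-\sum g\Big|.
\]
Then there is a set $D\subset\Z_L$ with $|D|=K$ and
\[
\nn D\le\nn g+O\big(\sqrt{\mu\log(2L/\mu)}\big).
\]
\end{lem}

\begin{proof}
Replace $g$ by $(1-t)g$ or $(1-t)g+t$, with $0\le t\le1$, so that its sum becomes $K$. This does not increase $\nn g$, and the new function has $\sum\min(g,1-g)\le\mu$. Apply \eqref{spencer}, unless the new function is already an indicator. By the case $\nu=0$, the number of elements that must then be added or removed is within the error term.
\end{proof}

The next lemma is a variant of Montgomery's construction \cite[p.~101]{Mont}.

\begin{lem}\label{gauss}
Let $q\ge2$, and let $p$ and $p_1\ne p_2$ be primes $\equiv1\pmod q$.

(i) There is $D\subset\Z_{qp}$ with $|D|=p-1$ and $\nn D\le\sqrt p$.

(ii) There is $D\subset\Z_{qp_1p_2}$ with $|D|=(p_1-1)(p_2-1)$ and $\nn D\le\max(p_1,p_2)$.
\end{lem}

\begin{proof}
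Let ind denote the index with respect to a primitive root. In (i) take the points $(\operatorname{ind}y,y)\in\Z_q\times\Z_p$ with $y\ne0$. The Fourier coefficients are Gauss sums.

In (ii) take the points $(\operatorname{ind}y_1+\operatorname{ind}y_2,y_1,y_2)$ with $y_1,y_2\ne0$. Each nontrivial coefficient is a product of two Gauss sums. These have modulus at most $\sqrt{p_1}$ and $\sqrt{p_2}$, except when one of them is $p_i-1$ and the other is $-1$.
\end{proof}

\subsection{Sets of prescribed density}

The following construction adapts ideas from the recent work of OpenAI on flat Littlewood polynomials \cite{OAI1,OAI2}. The polynomial in Step 1, the vectors $h_a$ in Step 3 and the plan of giving different terms disjoint spectra all come from there. In a cyclic group, Gauss sums and a second moment argument can replace the stationary phase and hypergraph matchings used in those papers.

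\begin{prop}\label{dense}
Fix $0<\delta<1$. Let $X\to\infty$ and let $K\sim\delta X$ be an integer. Then there are $L\ge X$ with $L\sim X$, and $D\subset\Z_L$ with $|D|=K$, such that
\[
\nn D\le(1+o(1))\sqrt{\delta(1-\delta)L}.
\]
\end{prop}

\begin{proof}
Fix $0<\eta<1/3$. For large $X$ we find $L\ge X$ with $L\sim X$, and $g:\Z_L\to[0,1]$, such that
\begin{equation}\label{goal}
\sum g=\delta L,\qquad\sum g(1-g)\le\eta L,\qquad\nn g^2\le(1+\eta)\delta(1-\delta)L.
\end{equation}
The proposition then follows from Lemma \ref{round} with $\mu=3\eta L$, on letting $\eta\to0$ slowly.

\emph{Step 1: a polynomial on a torus.} Put $F_0=\delta$ and
\[
F_j(t_1,\dots,t_j)=F_{j-1}+F_{j-1}(1-F_{j-1})\cos2\pi t_j.
\]
Each $F_j$ has values in $[0,1]$ and mean $\delta$, and
\[
\int F_j^2-\int F_{j-1}^2\ge\frac12\Big(\int F_{j-1}(1-F_{j-1})\Big)^2.
\]
So we can fix $d\ge2$ such that $F=F_d$ has $\int F(1-F)\le\eta$.

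By induction, every nonzero frequency of $F$ has last nonzero coordinate $\pm1$. Hence
\[
F(t)=\delta+\sum_{a\in A}\big(c_ae(a\cdot t)+\bar c_ae(-a\cdot t)\big),\qquad c_a\ne0,
\]
where the vectors of $A\subset\Z^d$ are pairwise linearly independent. Put
\[
v=2\sum_a|c_a|^2\le\delta(1-\delta),\qquad\lambda_a=2|c_a|^2/v,\qquad\lambda=\prod_a\lambda_a.
\]

\emph{Step 2: separating the frequencies.} Let $P$ be a large prime. Give each pair $\pm f$ of nonzero residues mod $P$ an independent random label in $A$, equal to $a$ with probability $\lambda_a$. Call $\theta\in\Z_P^d$ \emph{generic} if the $2|A|$ residues $\pm a\cdot\theta$ are distinct. Call it \emph{good} if moreover $\pm a\cdot\theta$ has label $a$ for every $a$. The expected number of good vectors is $\lambda P^d+O(P^{d-1})$.

Let $X_{a,f}$ be the number of good $\theta$ with $a\cdot\theta=\pm f$. It vanishes unless $\pm f$ has label $a$, so condition on that event. Of the $2P^{d-1}$ vectors with $a\cdot\theta=\pm f$, all but $O(P^{d-2})$ are generic. So $X_{a,f}$ has mean $Y_a+O(P^{d-2})$, where
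\[
Y_a=2P^{d-1}\lambda/\lambda_a.
\]
For two such generic vectors $\theta,\theta'$, the events of being good are independent unless $a'\cdot\theta=\pm a''\cdot\theta'$ for some $a',a''\ne a$. Since $a''$ and $a$ are linearly independent mod $P$, this happens for $O(P^{d-2})$ vectors $\theta'$ when $\theta$ is given. The variance of $X_{a,f}$ is therefore $O(P^{2d-3})$.

It follows that we can make all $X_{a,f}\le Y_a$ by discarding an expected number $O(P^{d-1/2})$ of good vectors. So we may fix $P$, a labelling and a set $\Theta$ of good vectors such that
\[
|\Theta|\ge\frac{\lambda P^d}{1+\eta/2},\qquad
\#\{\theta\in\Theta:a\cdot\theta=\pm f\}\le Y_a\quad\text{for all }a,f.
\]

\emph{Step 3: equalizing the coefficients.} Let $r$ be a large integer. Choose distinct primes $p_a$ $(a\in A)$ and $B$ with
\[
rY_a\le p_a\sim rY_a,\qquad r|\Theta|\ge B\sim r|\Theta|.
\]
Then $L=PB\prod p_a$ is asymptotic to a constant times $r^{|A|+1}$. The least $r$ giving $L\ge X$ therefore gives $L\sim X$.

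Choose $\theta_b\in\Theta$ for $b\in\Z_B$, using each vector at most $r$ times. For given $a$ and $f$, at most $p_a$ indices $b$ have $a\cdot\theta_b=\pm f$. We can therefore choose $u_{a,b}\in\Z_{p_a}^d$ so that, for each $a$, the $2B$ elements
\begin{equation}\label{distinct}
\pm(a\cdot\theta_b,\ a\cdot u_{a,b})\in\Z_P\times\Z_{p_a}\qquad(b\in\Z_B)
\end{equation}
are distinct. Also choose $h_a\in\Z^d$, independent of $r$, with $a\cdot h_a=0$ and $a'\cdot h_a\ne0$ for all $a'\in A\setminus\{a\}$. On $\Z_L\cong\Z_P\times\prod\Z_{p_a}\times\Z_B$ define
\[
g(x,(y_a),b)=F\Big(\frac{x\theta_b}P+\sum_{a\in A}\frac{y_a^2h_a+y_au_{a,b}}{p_a}\Big).
\]
For fixed $b$ the terms of $F$ have distinct frequencies in $x$. This gives the first two assertions of \eqref{goal}.

Fix $b$ and take the Fourier transform in $x$ and $(y_a)$ of the term $c_ae(a\cdot t)$ or of its conjugate. The phase is linear in $x$ and $y_a$. For large $r$ it is a nondegenerate quadratic in every other $y_{a'}$. So the transform vanishes unless the frequency in $(x,y_a)$ is the corresponding element of \eqref{distinct}, and then its modulus is
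\[
|c_a|Pp_a\prod_{a'\ne a}\sqrt{p_{a'}}.
\]
A nonzero frequency in $x$ determines $a$ through its label. By \eqref{distinct}, at most one $b$ and one sign then contribute. At frequency zero in $x$ only the constant $\delta$ contributes, and it affects only $\hat g(0)$. Hence
\[
\nn g^2\le\max_a|c_a|^2\frac{Pp_a}BL\sim\frac{v\lambda P^d}{|\Theta|}L,
\]
which gives the last assertion of \eqref{goal}.
\end{proof}

\section{Leaving the unit circle}

When $k=o(n)$ we construct $N$ points and delete $k$ of them. The deleted points will be $L$th roots of unity, where $L$ may be much smaller than $N$. Their power sums equal $k$ whenever $L\mid\nu$, and the other points must be moved so as to cancel these large values. For $D\subset\Z_L$ write $E=\{e(x/L):x\in D\}$.

\begin{lem}\label{poly}
Let $|D|=k<N$. Let $Q$ be a polynomial of degree $N$ with $Q(0)=1$ and $Q(\bar\zeta)=0$ for $\zeta\in E$. Suppose that all zeros of $Q$ satisfy $|w|^N\le C$, and that $\log Q=-\sum\sigma_\nu w^\nu/\nu$. Then
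\[
T(N-k,N-1)\le C\max_{1\le\nu<N}|\sigma_\nu-\hat D(\nu)|.
\]
\end{lem}

\begin{proof}
The reciprocals of the zeros have power sums $\sigma_\nu$. Delete the elements of $E$, and multiply the remaining reciprocals by $C^{1/N}$.
\end{proof}

\subsection{The case $L\mid N$}

Binomial series were used in a different power sum problem by Bir\'o \cite{Biro}.

\begin{prop}\label{periodic}
Let $D\subset\Z_L$ have $k\ge1$ elements, and let $M\ge1$ be an integer. If $\tau=(k/L)(1+\log M)<1/2$, then
\[
T(LM-k,LM-1)\le\nn D/(1-2\tau).
\]
\end{prop}

\begin{proof}
Put $\delta=k/L$. We have $(1-y)^\delta=1-\sum_{j\ge1}a_jy^j$ with $0<a_j\le\delta/j$. So $t=\sum_{j<M}a_j\le\tau$. The polynomial
\[
B(y)=1-\sum_{j<M}a_jy^j-(1-t)y^M
\]
vanishes at $1$. A zero with $|y|\ge1$ satisfies $(1-t)|y|^M\le1+t|y|^M$, and hence $|y|^M\le1/(1-2\tau)$.

Apply Lemma \ref{poly} to $Q(w)=B(w^L)$. It agrees with $(1-w^L)^\delta$ below degree $LM$. So for $\nu<LM$ we have $\sigma_\nu=k$ if $L\mid\nu$, and $\sigma_\nu=0$ otherwise.
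\end{proof}

\subsection{The case of small $L$}

When $L$ is very small compared with $N$ we cannot arrange that $L\mid N$, and $\tau$ need not be small. Both difficulties can be removed by modifying $(1-w^L)^\delta$ near its singularities.

\begin{prop}\label{twist}
Let $N\to\infty$ and $\log L=o(\log N)$. Let $D\subset\Z_L$ have $k$ elements, where $\delta=k/L$ tends to a limit in $(0,1/3)$. Then
\[
T(N-k,N-1)\le(16^\delta+o(1))(1+3\delta)\nn D+o(\sqrt k).
\]
\end{prop}

\begin{proof}
Implied constants may depend on the limit of $\delta$. Put
\[
V=N^{\delta/20},\qquad r=1-V^{-1},\qquad\rho=1-V^{-2},\qquad\kappa=\frac{\log(V/L)}{\log V}.
\]
Then $L=V^{o(1)}$ and $0<\kappa<1$. The letter $\zeta$ always denotes an $L$th root of unity.

\emph{Step 1: the function $F$.} For $\zeta\in E$ choose $\phi_\zeta\in[-1,1]$ with $e(\phi_\zeta)=\bar\zeta^N$, in such a way that
\begin{equation}\label{phi}
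\sum_{\zeta\in E}\phi_\zeta\zeta^\nu\ll\sqrt{k\log2L}\qquad(\nu\in\Z).
\end{equation}
To do this, choose each $\phi_\zeta$ independently between an admissible value $\phi\in[0,1)$ and $\phi-1$, with mean zero. Then apply Hoeffding's inequality to each of the $L$ residues $\nu$. Put $\phi_\zeta=0$ for $\zeta\notin E$, and let
\[
u_\zeta=\begin{cases}\delta,&\zeta\in E,\\-\delta^2/(1-\delta),&\zeta\notin E,\end{cases}
\qquad v_\zeta=\kappa u_\zeta+\frac{2\pi i\phi_\zeta}{\log V}.
\]
With principal branches in the unit disc, define
\[
F(w)=(1-w^L)^\delta\prod_\zeta
\Big(\frac{1-r\zeta w}{1-\zeta w}\Big)^{u_\zeta}
\Big(\frac{1-r\zeta w}{1-\rho\zeta w}\Big)^{v_\zeta}=\sum_{\nu\ge0}f_\nu w^\nu.
\]
The singularities at the points $\bar\zeta$ with $\zeta\in E$ cancel. So $F$ is the product of $\prod_{\zeta\notin E}(1-\zeta w)^{\delta/(1-\delta)}$ and a function analytic in $|w|<1/\rho$.

We have $\log F=-\sum\sigma_\nu w^\nu/\nu$, where
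\[
\sigma_\nu=k\mathbf1_{L\mid\nu}+\sum_\zeta\big((r^\nu-1)u_\zeta+(r^\nu-\rho^\nu)v_\zeta\big)\zeta^\nu.
\]
The sum $\sum u_\zeta\zeta^\nu$ vanishes if $L\mid\nu$, and equals $\delta\hat D(\nu)/(1-\delta)$ otherwise. Together with \eqref{phi} this gives
\begin{equation}\label{sigma}
|\sigma_\nu-\hat D(\nu)|\le(1+3\delta)\nn D+o(\sqrt k)
\end{equation}
uniformly for $\nu\ge1$.

\emph{Step 2: values on the circle.} For $|w|=1$, let $\zeta$ minimize $x=|1-\zeta w|$. Every other root $\zeta'$ has $|1-\zeta'w|\ge2/L$. So the factors belonging to the other roots have product $1+O(L^2/V)$. In particular
\begin{equation}\label{value}
F(\bar\zeta)=(1+O(L^2/V))(L/V)^\delta V^{v_\zeta}=\bar\zeta^N+O(L^2/V)\qquad(\zeta\in E).
\end{equation}
Put $y=|1-r\zeta w|$ and $y'=|1-\rho\zeta w|$. The imaginary part of $v_\zeta$ changes $|F|$ by a factor $1+O(1/\log V)$, so
\[
|F(w)|\le(1+o(1))\min(2,Lx)^\delta(y/x)^{u_\zeta}(y/y')^{\kappa u_\zeta}.
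\]
We have $x\le2y$, $x\le2y'$, $V^{-2}\le y'\le2y$ and $y\le x+1/V$. There are three cases.

\begin{itemize}
\item If $\zeta\notin E$, then $-\delta\le u_\zeta<0$ and $|F(w)|\le(1+o(1))4^\delta\min(2,Lx)^\delta$.
\item If $\zeta\in E$ and $x\ge1/V$, then $y\le2x\le4y'$ and $|F(w)|\le16^\delta+o(1)$.
\item If $\zeta\in E$ and $x<1/V$, then $y\le2/V$ and
\[
|F(w)|\le(1+o(1))(2L/V)^\delta(2V)^{\kappa\delta}\le4^\delta+o(1).
\]
\end{itemize}
Thus
\begin{equation}\label{sup}
\max_{|w|=1}|F(w)|\le16^\delta+o(1).
\end{equation}

\emph{Step 3: the Taylor coefficients.} On the circle,
\[
|F'/F|\ll LV^2+\sum_{\zeta'\notin E}|1-\zeta'w|^{-1}.
\]
By \eqref{sup} and the first case above, $|F'|\ll LV^2+Lx^{\delta-1}$. Let $p=1+\delta$. Since $(1-\delta)p<1$, the derivative $F'$ lies in the Hardy space $H^p$, and $\|F'\|_p\ll V^3$. The inequalities of H\"older and Hausdorff--Young give
\begin{equation}\label{tail}
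\sum_{\nu>\sqrt N}|f_\nu|\le\|F'\|_p\Big(\sum_{\nu>\sqrt N}\nu^{-p}\Big)^{1/p}\ll V^3N^{-\delta/4}=V^{-2}.
\end{equation}

\emph{Step 4: the polynomial $Q$.} Take a multiple $J$ of $L$ with $N/8\le J\le N/4$. For complex parameters $\gamma_\zeta$ put
\[
h(w)=\sum_{\zeta\in E}\frac{\gamma_\zeta}J\sum_{N/2<\nu\le N/2+J}(\zeta w)^\nu,\qquad
\Gamma=\sum_{\zeta\in E}|\gamma_\zeta|.
\]
Then $h(\bar\zeta)=\gamma_\zeta$ for $\zeta\in E$. Let $Q_0$ be the part of the Taylor series of $F(1+h)$ of degree less than $N$. By \eqref{tail} the omitted coefficients have absolute sum $O(V^{-2}(1+\Gamma))$.

The conditions $Q_0(\bar\zeta)=\bar\zeta^N$ $(\zeta\in E)$ form a linear system for the $\gamma_\zeta$. By \eqref{value} its diagonal entries have modulus $1+o(1)$, its other entries are $O(V^{-2})$, and its right hand sides are $O(L^2/V)$. It therefore has a solution, with $\Gamma\ll L^3/V=o(1)$.

Put $Q=Q_0-w^N$. Then $Q(0)=1$ and $Q(\bar\zeta)=0$ for $\zeta\in E$. All terms of $h$ have degree above $N/2$, so $\log Q\equiv\log F+h\pmod{w^N}$. For $\nu<N$, passing from $F$ to $Q$ thus changes $\sigma_\nu$ by at most $N\Gamma/J=o(1)$. Hence \eqref{sigma} remains true in this range.

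Finally, by \eqref{sup} and \eqref{tail}, both $Q_0$ and $\sum_{\nu\le\sqrt N}f_\nu w^\nu$ differ from $F$ by $o(1)$ on the unit circle. The maximum principle gives
\[
|Q_0(w)|\le(16^\delta+o(1))|w|^{\sqrt N}+o(1)|w|^N\qquad(|w|\ge1).
\]
So every zero of $Q$ has $|w|^N\le16^\delta+o(1)$, and Lemma \ref{poly} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

The lower bound is Theorem \ref{lower}. Since $T\le U$, and both are nondecreasing in $m$, it remains to construct systems with $\max|s_\nu|\le(1+o(1))\sqrt{nk/N}$. Write $\ell=\log n$, and fix $A\ge60$. After passing to a subsequence we may assume that one of the five cases below holds. The first three use only roots of unity, which will prove the assertion about $U$.

\emph{Case 1: $m/n\to\infty$.} Here the upper bound is Andersson's \cite{A06}, and we include a short proof. The least prime $p>n+1$ satisfies $p-n\le n/\ell^2$ for large $n$. Use Lemma \ref{gauss}(i) with $q=p-1$, and then Lemma \ref{round} with $\mu=n/\ell^2$. We obtain $D\subset\Z_{p(p-1)}$ with $|D|=n$ and $\nn D\le(1+o(1))\sqrt n$. Since $p(p-1)>n^2\ge m$, we can apply \eqref{sets}.

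\emph{Case 2: $n/N\to\delta\in(0,1)$.} Apply Proposition \ref{dense} with $X=N$ and $K=n$, and then \eqref{sets}.

In the remaining cases $k=o(n)$, and the required bound is $(1+o(1))\sqrt k$.

\emph{Case 3: $k=o(n)$ and $k\ge n/\ell^A$.} Put $q=\lfloor n/k\rfloor+1$ and $Y=n/(q-1)$, so that $k\le Y\sim k$. By the Siegel--Walfisz theorem there is a prime $p\equiv1\pmod q$ in $[Y,Y(1+\ell^{-A-2})]$. Then $k'=qp-n$ satisfies
\[
k\le p\le k'\le p+k/\ell^2.
\]
Lemmas \ref{gauss}(i) and \ref{round} give $D\subset\Z_{qp}$ with $|D|=k'$ and $\nn D\le(1+o(1))\sqrt k$. The complement of $D$ has $n$ elements, and $qp\ge N$. So \eqref{sets} applies.

\emph{Case 4: $n^c\le k<n/\ell^A$ for a fixed $c>0$.} Put $q=\lfloor\ell^2\rfloor$ and $Y=\sqrt k$. Let $\mathcal P$ be the set of primes $\equiv1\pmod q$ in $[Y,Y(1+1/\ell)]$. By Siegel--Walfisz, $|\mathcal P|\gg Y/\ell^4$. We claim that there are distinct $p_1,p_2\in\mathcal P$ and an integer $M$ with
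\begin{equation}\label{div}
0\le(qM-1)p_1p_2-n\le p_1p_2/\ell^2.
\end{equation}
This requires $n/(qp_1p_2)$ to lie, modulo $1$, in a given interval of length at least $\ell^{-4}$. The pairs with $p_1=p_2$ are negligible. By the Erd\H os--Tur\'an inequality it suffices to show that
\[
S_h=\sum_{p_1,p_2\in\mathcal P}e\Big(\frac{hn}{qp_1p_2}\Big)\ll Y^2\ell^{-13}\qquad(1\le h\le\ell^5).
\]
Cauchy's inequality gives
\[
|S_h|^2\le Y\sum_{p,p'\in\mathcal P}\Big|\sum_{Y\le y\le2Y}e(Z/y)\Big|,\qquad
Z=\frac{hn}q\Big(\frac1p-\frac1{p'}\Big).
\]
The pairs with $|p-p'|\le Y\ell^{-26}$ contribute $O(Y^4\ell^{-26})$. For the other pairs, $Y\ell^{26}\le|Z|\le Y^{4/c}$. We use van der Corput's estimate \cite[Theorem 2.9]{GK} in the following form: for each $C$ there is $c'>0$ such that
\[
\sum_{Y\le y\le2Y}e(Z/y)\ll_CY^{1-c'}+Y^2/|Z|\qquad(0<|Z|\le Y^C).
\]
So these pairs also contribute $O(Y^4\ell^{-26})$, and the claim follows.

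Put $L=qp_1p_2$ and $k'=LM-n$. By \eqref{div},
\[
k\le p_1p_2\le k'\le p_1p_2(1+\ell^{-2}).
\]
Lemmas \ref{gauss}(ii) and \ref{round} give $D\subset\Z_L$ with $|D|=k'$ and $\nn D\le(1+o(1))\sqrt k$. Moreover $(k'/L)(1+\log M)\ll\ell/q\to0$. Proposition \ref{periodic} now gives
\[
T(n,m)\le T(n,LM-1)\le(1+o(1))\sqrt k.
\]

\emph{Case 5: $k\to\infty$ and $\log k=o(\log n)$.} Fix $0<\delta<1/3$. Proposition \ref{dense} gives $L\sim k/\delta$ and $D\subset\Z_L$ with $|D|=k$ and $\nn D\le(1+o(1))\sqrt k$. By Proposition \ref{twist},
\[
\limsup T(n,m)/\sqrt k\le16^\delta(1+3\delta).
\]
Letting $\delta\to0$ finishes the proof. \qed

\section{Further problems}

Theorem \ref{main} proves Conjectures 3--5 of \cite{A06} for $0<\alpha\le1$. We have not settled them for $\alpha>1$. There Proposition \ref{beyond} and the upper bounds of \cite{A06,A07b} give
\[
2-\frac1\alpha-o(1)\le\frac{T(n,\lfloor\alpha n^2\rfloor)^2}n\le\min(\lceil\alpha\rceil,4)+o(1).
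\]

\begin{prob}
Find an asymptotic formula for $T(n,\lfloor\alpha n^2\rfloor)$ when $\alpha>1$.
\end{prob}

By Theorem \ref{circle}, the inequality \eqref{NCS} is far from sharp when $m-n$ grows slowly enough. By Theorem \ref{main}, it is asymptotically sharp when $n/(\log n)^A\le m-n\le n^2-n$.

\begin{prob}
How fast must $m-n$ grow in order that $U(n,m)\sim T(n,m)$?
\end{prob}

\end{document}
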